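\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,indentfirst,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Lag}{\mathfrak L}
\newcommand{\Hopf}{\mathcal H}

\title{Flat connections and the variation formula\\ for the extended Gompf invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In 2017, J.-M. Magot extended the Gompf invariant of torsion combings to 3-manifolds with boundary, and showed that its second variation under Lagrangian-preserving surgeries is $-2$ times a linking number. We give a short proof of this theorem in its full generality, including the fact that the invariant is well defined. We write the invariant as a Chern--Weil integral corrected by a quadratic form. The integral is local, and the variation formula is the polarization identity of the quadratic form.
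\end{abstract}

\section*{Introduction}
\renewcommand{\thetheorem}{\arabic{theorem}}

\subsection*{Context}

In \cite{gompf}, R. Gompf associated a rational number $\theta_G$ with every oriented plane field with torsion Euler class on a closed oriented 3-manifold. C. Lescop \cite{lescopcombing} described $\theta_G$ as a Pontrjagin number of the normal vector field, or \textit{combing}. J.-M. Magot \cite{magot} then defined a relative version for manifolds with boundary and computed its second variation under Lagrangian-preserving surgeries.

Magot's proof, the only one we know of, has two parts. The first one shows that the invariant is well defined. It computes with 4-chains in $[0,1]\times UM$, where $UM$ is the unit tangent bundle, and it rests on a triple intersection formula which is reduced to \cite[Lemma 10.9]{lescopcube} through a Heegaard splitting. The second part equips the surgered manifolds with matching pseudo-parallelizations and follows the resulting links and 2-chains across the surgeries.

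Here we start from the fact that a combing is torsion exactly when its normal bundle has a flat metric connection. Such a connection can replace a parallelization in the definition of Pontrjagin numbers. A surgery creates curvature along the boundary of the replaced handlebody, and the invariant is quadratic in this curvature. This argument needs neither 4-chains nor pseudo-parallelizations. The latter only serve to check that our invariant is Magot's, which we do by evaluating one Hopf invariant in two ways. We take definitions from \cite{magot}, but no result from \cite{magot} or \cite{lescopcube}.

Separating a local Pontrjagin term from a linking term is already Magot's strategy, and our quadratic term is the counterpart of the term $c_1^2$ in Gompf's definition. The tools are classical: the transgression forms of Chern and Simons \cite{CS}, Whitehead's integral for the Hopf invariant \cite{whitehead}, and Steenrod's functional cup product \cite{steenrod}. Flat connections and Chern--Simons integrals were applied to the homotopy classification of maps from 3-manifolds to $\Sph^2$ by D. Auckly and L. Kapitanski \cite{AK}.

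\subsection*{Conventions}

Manifolds are smooth, compact, oriented and Riemannian, possibly with boundary. Boundaries are oriented with the outward normal first, a coorientation followed by an orientation gives the ambient orientation, and transverse preimages are cooriented by pull-back. Parallelizations are positive and orthonormal. Objects that are glued along a surface are assumed to agree on a collar of it. Homology has real coefficients unless others are specified; this is enough to check equalities between rational classes.

A differential form on a 3-manifold $M$ is \textit{relative} if its pull-back to $\partial M$ is zero. A 2-form is \textit{null} if it is the differential of a relative 1-form. For null forms $\omega=d\eta$ and $\omega'$, with $\eta$ relative, set
$$
\ell_M(\omega,\omega')=\int_M\eta\wedge\omega',\qquad \ell_M(\omega)=\ell_M(\omega,\omega).
$$
By Stokes' theorem, $\ell_M$ is symmetric and does not depend on $\eta$.

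We use Poincar\'e duality in the following form. Let $U$ and $U'$ be disjoint 3-dimensional submanifolds of $\mathring M$. Let $\omega$ and $\omega'$ be closed 2-forms supported in $\mathring U$ and $\mathring U'$, and dual there to 1-cycles $L$ and $L'$. Then $\omega$ is null if and only if $L$ bounds in $M$. Any 2-chain $\Sigma$ of $\mathring M$ bounded by $L$ is dual to a primitive $\eta$ of $\omega$ supported near $U\cup\Sigma$, and
\begin{equation}\label{eq_pd}
\int_M\eta\wedge\omega'=\langle\Sigma,L'\rangle_M ,
\end{equation}
where the brackets denote the algebraic intersection. So, when both cycles bound, $\ell_M(\omega,\omega')$ is their linking number $lk_M(L,L')$, which only depends on their classes in $H_1(U)$ and $H_1(U')$.

\subsection*{Setting and statements}

A \textit{combing} of a 3-manifold $M$ is a unit vector field $X$ together with a unit section $\sigma$ of $X^\perp_{|\partial M}$, often omitted from the notation. It induces the trivialization $(X,\sigma,X\wedge\sigma)$ of $TM_{|\partial M}$. It is a \textit{torsion combing} if the relative Euler class $e(X^\perp,\sigma)$ vanishes in $H^2(M,\partial M;\Q)$. Its homotopy class relative to $\partial M$ is denoted by $[X]$.

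Let $M_1$ and $M_2$ be 3-manifolds whose boundaries have identified collars, and let $X_1$ and $X_2$ be torsion combings of $M_1$ and $M_2$ that agree on the boundary. Magot chooses pseudo-parallelizations $\bar\tau_i$ compatible with the $X_i$ and sets
\begin{equation}\label{eq_magot}
p_1([X_1],[X_2])=-\kappa(\bar\tau_1,X_1)+p_1(\bar\tau_1,\bar\tau_2)+\kappa(\bar\tau_2,X_2).
\end{equation}
The terms are recalled in Subsections~\ref{ssec_pseudo} and~\ref{ssec_pont}. For a torsion combing $X$ of a closed manifold, set $p_1([X])=p_1(\emptyset,[X])$. When it is computed with a genuine parallelization, this number is the one defined in \cite[Theorem 1.2]{lescopcombing}, and it equals $\theta_G(X^\perp)$ by \cite[Subsection 4.3]{lescopcombing}.

A \textit{rational homology handlebody} is a 3-manifold $A$ with the rational homology of a handlebody. Its boundary is connected, the map $i^A_*:H_1(\partial A;\Q)\to H_1(A;\Q)$ is onto, and its kernel $\Lag_A$ is a Lagrangian for the intersection form. An \textit{LP$_\Q$-surgery} $(B/A)$ replaces such an $A\subset\mathring M$ with another one $B$, where $\partial B$ is identified with $\partial A$ so that $\Lag_B=\Lag_A$. Thus $i^A_*\circ(i^B_*)^{-1}$ is a well-defined isomorphism from $H_1(B;\Q)$ to $H_1(A;\Q)$. The surgered manifold is denoted by $M(B/A)$. An LP$_\Q$-surgery \textit{in $(M,X)$} also includes a unit vector field $X_B$ on $B$ that agrees with $X$ along $\partial B$, and it produces a combing $X(B/A)$ of $M(B/A)$. Given disjoint surgeries $(B_i/A_i,X_{B_i})$, let $(M_I,X^I)$ be the result of those with $i\in I$. Let $P$ stand for Poincar\'e duality.

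\begin{theorem}[{Magot \cite[Theorems 2 and 10]{magot}}]\label{thm_main}
Let $X$ be a combing of a compact oriented 3-manifold $M$, and let $(B_1/A_1,X_{B_1})$ and $(B_2/A_2,X_{B_2})$ be disjoint LP$_\Q$-surgeries in $(M,X)$ such that the four combings $X^I$ are torsion. Then the class
\begin{equation}\label{eq_L}
L_i=i^{A_i}_*\circ(i^{B_i}_*)^{-1}\big(Pe(X_{B_i}^\perp,\sigma_i)\big)-Pe(X^\perp_{|A_i},\sigma_i)\ \in H_1(A_i;\Q)
\end{equation}
does not depend on the nonvanishing section $\sigma_i$ of $X^\perp_{|\partial A_i}$, it vanishes in $H_1(M;\Q)$, and
$$
p_1([X^{\{2\}}],[X^{\{1,2\}}])-p_1([X],[X^{\{1\}}])=-2\cdot lk_M(L_1,L_2).
$$
If $M$ is closed, the left-hand side equals $\sum_{I\subset\{1,2\}}(-1)^{|I|}p_1([X^I])$.
\end{theorem}

The proof relies on another expression for the invariant. Call a metric connection on $TM$ \textit{adapted} to $(X,\sigma)$ if $X$ is parallel and if $\sigma$ is parallel along $\partial M$. Its \textit{Euler form} is that of the induced connection on $X^\perp$. Two connections have a Pontrjagin number $p_1(\nabla_1,\nabla_2)$, obtained by integrating a Pontrjagin form over a cobordism with signature zero (see Subsection~\ref{ssec_pont}).

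\begin{theorem}\label{thm_conn}
Let $X_1$ and $X_2$ be torsion combings of $M_1$ and $M_2$ that agree on the boundary, and let $\nabla_1$ and $\nabla_2$ be adapted connections with Euler forms $\omega_1$ and $\omega_2$. The number
$$
p_1(\nabla_1,\nabla_2)+\ell_{M_1}(\omega_1)-\ell_{M_2}(\omega_2)
$$
only depends on $[X_1]$ and $[X_2]$. It equals the right-hand side of \eqref{eq_magot} for every choice of compatible pseudo-parallelizations. If $M_1$ and $M_2$ are closed, it equals $p_1([X_2])-p_1([X_1])$.
\end{theorem}

The computation that proves Theorem~\ref{thm_main} also gives the finite type property.

\begin{corollary}[{\cite[Corollary 11]{magot}}]\label{cor_ft}
For $k\geqslant3$ disjoint LP$_\Q$-surgeries in $(M,X)$ such that all the $X^I$ are torsion,
$$
\sum_{J\subset\{2,\dots,k\}}(-1)^{|J|}\,p_1([X^J],[X^{J\cup\{1\}}])=0.
$$
\end{corollary}

Section~\ref{sec_prelim} contains definitions and two homological lemmas. Section~\ref{sec_conn} introduces Pontrjagin numbers of connections. Section~\ref{sec_compare} compares them with \eqref{eq_magot} and ends with the proof of Theorem~\ref{thm_conn}. Theorem~\ref{thm_main} is proved in Section~\ref{sec_var}.

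\renewcommand{\thetheorem}{\arabic{section}.\arabic{theorem}}

\section{Background on ...}\label{sec_prelim}

\subsection{Lagrangian-preserving surgeries}

Let $(B/A)$ be an LP$_\Q$-surgery in $M$. Set $A^c=M\setminus\mathring A$, and let $C$ be a collar of $\partial A$ in $A$, identified with a collar of $\partial B$ in $B$. A form supported in $A^c\cup\mathring C$ may be viewed both on $M$ and on $M(B/A)$. The first lemma is the de Rham version of the invariance of linking numbers.

\begin{lemma}\label{lem_forms}
A 2-form supported in $A^c\cup\mathring C$ is null in $M$ if and only if it is null in $M(B/A)$. The pairings $\ell_M$ and $\ell_{M(B/A)}$ agree on such null forms.
\end{lemma}

\begin{proof}
Set $A'=\overline{A\setminus C}$ and $B'=\overline{B\setminus C}$. Let $\eta$ be a relative primitive in $M$ of such a form. It is closed near $A'$, so its class in $H^1(\partial A')$ vanishes on $\Lag_A=\Lag_B$, and therefore comes from $H^1(B')$. Hence $\eta_{|M\setminus A'}$ extends over $B'$ as a closed form. This gives a relative primitive in $M(B/A)$, with which the integrands of the two pairings are the same. The roles of $A$ and $B$ are symmetric.
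\end{proof}

A \textit{cobordism} from $M_1$ to $M_2$ is a 4-manifold $W$ with corners such that
$$
\partial W=-M_1\cup-([0,1]\times\partial M_1)\cup M_2 .
$$
There always is one with signature zero, since closed 3-manifolds bound and since we may add copies of $\pm\CC P^2$. The next lemma is a special case of Wall's theorem \cite{wall}, and it is also used in \cite{magot}. We include a direct proof.

\begin{lemma}\label{lem_sign}
If $W_A$ is a cobordism from $A$ to $B$, then the cobordism $W=W_A\cup([0,1]\times A^c)$ from $M$ to $M(B/A)$ has the same signature as $W_A$.
\end{lemma}

\begin{proof}
Let $\delta:H_2(W)\to H_1(\partial A)$ be the Mayer--Vietoris boundary map. For $y\in\Lag_A=\Lag_B$, cap $[0,1]\times y$ off in $A$ and in $B$ to get a 2-cycle $S_y$ of $\partial W_A$. These cycles span an isotropic subspace $R$ of $H_2(W)$, so the signature of $W$ is that of $R^\perp$. Since $\langle z,S_y\rangle_W=\pm\langle\delta z,y\rangle_{\partial A}$ and since $\Lag_A$ is Lagrangian, $z$ belongs to $R^\perp$ if and only if $\delta z$ bounds in $A$. As $\delta z$ always bounds in $A^c$, this means that $\delta z=\delta z'$ for a class $z'$ coming from $H_2(M)$. By exactness, $R^\perp$ is then the sum of the images of $H_2(W_A)$ and $H_2(M)$. The second image comes from $\partial W$, so it lies in the kernel of the intersection form.
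\end{proof}

\subsection{Combings}

The metric connections on an oriented Euclidean plane bundle form an affine space over the 1-forms. We normalize the action so that, if $\nabla$ has Euler form $\omega$, then $\nabla+\eta$ has Euler form $\omega+d\eta$. A connection adapted to $(X,\sigma)$ is determined by its restriction to $X^\perp$. Thus, adapted connections form an affine space over the relative 1-forms.

\begin{lemma}\label{lem_flat}
If $X$ is a torsion combing, then the Euler form of every adapted connection is null, and $X$ has a flat adapted connection.
\end{lemma}

\begin{proof}
By Chern--Weil theory, the Euler form of an adapted connection $\nabla$ represents $e(X^\perp,\sigma)$ in $H^2(M,\partial M)$. So it reads $d\eta$ with $\eta$ relative, and $\nabla-\eta$ is flat.
\end{proof}

\subsection{Pseudo-parallelizations}\label{ssec_pseudo}

We recall Lescop's notion of pseudo-parallelization \cite[Section 10]{lescopcube}, with the conventions of \cite{magot}. Let $(e_1,e_2,e_3)$ be the standard basis of $\R^3$. Let $Q$ be a rectangle, and let $T:\partial Q\to SO(3)$ be a loop of rotations around $e_1$ that makes one full turn. Fix an extension $K:Q\to SO(3)$ of $T^{-2}$ and an extension $G:Q\to SU(3)$ of $T^{-1}$. In the notation of \cite{magot}, $K=\mathcal T_\gamma^{-1}\mathcal F$ and $G=\mathcal G$.

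A \textit{pseudo-parallelization} $\bar\tau$ of $M$ consists of a tubular neighborhood $N\simeq Q\times\gamma$ of a link $\gamma\subset\mathring M$, a parallelization $\tau_e$ of $M\setminus\mathring N$, and a parallelization $\tau_d$ of $N$, such that $\tau_d=\tau_eT$ on $\partial N$. It defines two unit vector fields $E^d$ and $E^g$ and a trivialization $\bar\tau_\CC$ of $TM\otimes\CC$ by
\begin{equation}\label{eq_siamese}
(E^d,E^g,\bar\tau_\CC)=
\begin{cases}
(\tau_ee_1,\ \tau_ee_1,\ \tau_e)&\text{on } M\setminus\mathring N,\\
(\tau_de_1,\ \tau_dKe_1,\ \tau_dG)&\text{on } N.
\end{cases}
\end{equation}
The map $K$ is chosen generic, so that $E^d$ is transverse to $-E^g$.

For unit vector fields $Y$ and $Z$ that are transverse over $\mathring M$, let $L_{Y=Z}$ be the preimage $Y^{-1}(Z(\mathring M))$, where $Z(\mathring M)$ is cooriented by the fibers of $UM$. These fibers have dimension two and the antipodal map reverses their orientation, so $L_{Y=Z}=L_{Z=Y}=-L_{-Y=-Z}$. A combing $(X,\sigma)$ is \textit{compatible} with $\bar\tau$ if
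\begin{itemize}
\item $(X,\sigma)=(\tau_ee_1,\tau_ee_2)$ on $\partial M$,
\item over $\mathring M$, $X$ meets $\pm E^d$ and $\pm E^g$ transversally along compact links,
\item $X\neq\pm E^d$ at every point of $L_{E^d=-E^g}$.
\end{itemize}
In this case, the two cycles $L^\pm=L_{E^d=\pm X}+L_{E^g=\pm X}$ are disjoint. Moreover, $\tau_d^{-1}X$ maps $L_{E^d=-E^g}$ to a 1-cycle $c$ of $\Sph^2\setminus\{\pm e_1\}$. Let $w(c)$ be the winding number of $c$ around $e_1$. When $X$ is torsion, set
$$
\kappa(\bar\tau,X)=lk_M(L^-,L^+)+w(c).
$$
This is the expression of \cite[Lemma 3]{magot}, where $L^\pm$ is written $2L_{\bar\tau=\pm X}$ and $w(c)$ is written $-lk_{\Sph^2}(e_1-(-e_1),c)$. The linking number stands for $\langle\Sigma,L^+\rangle_M$ with $\partial\Sigma=L^-$. The proof of Proposition~\ref{prop_compare} will show that $\Sigma$ exists and that its choice is irrelevant.

\section{From parallelizations to connections}\label{sec_conn}

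\subsection{Pontrjagin numbers of connections}\label{ssec_pont}

Let $M_1$ and $M_2$ have identified boundaries, and let $\rho$ be a trivialization of ${TM_1}_{|\partial M_1}={TM_2}_{|\partial M_2}$. We consider unitary connections $\nabla_i$ on $TM_i\otimes\CC$ for which $\rho$ is parallel along $\partial M_i$. Complexified adapted connections are examples. So is the trivial connection of $\bar\tau_\CC$, which we simply denote by $\bar\tau$.

Let $W$ be a cobordism from $M_1$ to $M_2$ with signature zero. Along $\partial W$, we have $TW=\R\vec n\oplus TM_i$, where $\vec n$ is the direction of the factor $[0,1]$. Choose a unitary connection $\nabla$ on $TW\otimes\CC$ that restricts to the sum of the trivial connection and $\nabla_i$ on $M_i$, and that makes $(\vec n,\rho)$ parallel along $[0,1]\times\partial M_1$. Let $p_1(\nabla)=-c_2(\nabla)$ be its Pontrjagin form, and set
$$
p_1(\nabla_1,\nabla_2)=\int_Wp_1(\nabla).
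$$
By Stokes' theorem, this integral only depends on the restriction of $\nabla$ to $\partial W$. The integrals for two cobordisms $W$ and $W'$ differ by the Pontrjagin number of the closed manifold $W\cup-W'$. This number is three times the signature by Hirzebruch's theorem, and the signature is zero by Novikov additivity. So $p_1(\nabla_1,\nabla_2)$ is well defined.

When the $\nabla_i$ come from trivializations, $p_1(\nabla)$ represents the relative Pontrjagin class, that is, the obstruction to extending the trivialization of $TW\otimes\CC$ from $\partial W$ to $W$ (see \cite[Appendix C]{MS} for Chern--Weil theory and \cite[Appendix A]{KM} for relative classes). This obstruction is the definition of the term $p_1(\bar\tau_1,\bar\tau_2)$ of \eqref{eq_magot}.

Stacking cobordisms gives
\begin{equation}\label{eq_add}
p_1(\nabla_1,\nabla_3)=p_1(\nabla_1,\nabla_2)+p_1(\nabla_2,\nabla_3)
\end{equation}
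when $M_1=M_2$ or $M_2=M_3$, since one of the cobordisms may then be a cylinder. By Novikov additivity, \eqref{eq_add} also holds when the three manifolds are closed.

\subsection{Pontrjagin numbers of adapted connections}

\begin{lemma}\label{lem_quad}
Let $\nabla^0$ and $\nabla$ be connections adapted to the same combing of $M$. If $\nabla^0$ is flat and if $\nabla$ has Euler form $\omega$, then $p_1(\nabla^0,\nabla)=\ell_M(\omega)$.
\end{lemma}

\begin{proof}
Write $\nabla=\nabla^0+\eta$, and use the connection $\nabla^0+t\eta$ over $[0,1]\times M$. The Pontrjagin form of the sum of a plane bundle and a trivial bundle is the square of the Euler form, so
\[
p_1(\nabla^0,\nabla)=\int_{[0,1]\times M}d(t\eta)\wedge d(t\eta)=\int_M\eta\wedge d\eta.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem_inv}
In the setting of Theorem~\ref{thm_conn}, let $\nabla_i^0$ be a flat connection adapted to $X_i$. Then
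$$
p_1(\nabla_1^0,\nabla_2^0)=p_1(\nabla_1,\nabla_2)+\ell_{M_1}(\omega_1)-\ell_{M_2}(\omega_2),
$$
and this number only depends on $[X_1]$ and $[X_2]$.
\end{lemma}

\begin{proof}
The identity follows from \eqref{eq_add} and Lemma~\ref{lem_quad}. It shows that neither side depends on the connections. A homotopy of $X_i$ and of the metric, fixed on the boundary, defines a plane bundle over $[0,1]\times M_i$. This bundle is isomorphic to the pull-back of $X_i^\perp$ by an isomorphism that preserves $\sigma$. It therefore carries a flat connection for which $\sigma$ is parallel. The Pontrjagin form of this connection vanishes, and we conclude with \eqref{eq_add}.
\end{proof}

\section{From pseudo-parallelizations to flat connections}\label{sec_compare}

In this section, $X$ is a torsion combing of $M$ that is compatible with a pseudo-parallelization $\bar\tau$. A parallelization turns a combing into a map to $\Sph^2$. We show that $\bar\tau$ turns $X$ into a map to a 4-manifold, and that $\kappa(\bar\tau,X)$ is a Hopf invariant of this map.

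\subsection{Combings as maps to a 4-manifold}

View $Q$ in the sphere $S=\R^2\cup\{\infty\}$. Let $V$ be the oriented Euclidean bundle of rank three over $S$ with trivializations $t_e$ over $S\setminus\mathring Q$ and $t_d$ over $Q$, glued by $t_d=t_eT$ on $\partial Q$. Extend the projection $N\to Q$ to a smooth map $f:M\to S$ such that $f^{-1}(Q)=N$ and $f=\infty$ outside a slightly larger tube. Matching $(\tau_e,\tau_d)$ with $(t_e,t_d)$ identifies $TM$ with $f^*V$.

Let $\pi:F\to S$ be the unit sphere bundle of $V$. The combing $X$ becomes a map
$$
\phi:M\longrightarrow F
$$
that lifts $f$ and is constant on $\partial M$. Let $\xi$ be the plane bundle over $F$ with fiber $v^\perp$ at $v$. Then $\pi^*V=\R\oplus\xi$ and $\phi^*\xi=X^\perp$, and $\sigma$ corresponds to a single vector of $\xi$. With $(t_e,t_d)$ in place of $(\tau_e,\tau_d)$, Formula~\eqref{eq_siamese} defines two sections $s_d$ and $s_g$ of $F$ and a trivialization $t_\CC$ of $V\otimes\CC$, which pull back to $E^d$, $E^g$ and $\bar\tau_\CC$. We regard a section $s$ as a surface of $F$ oriented by $S$, and we denote the antipodal section by $\bar s$.

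\begin{lemma}\label{lem_dual}
Both $s_d+s_g$ and $\bar s_d+\bar s_g$ are Poincar\'e dual to the Euler class $e(\xi)$.
\end{lemma}

\begin{proof}
Projecting $s_d(\pi(v))$ to $v^\perp$ defines a section of $\xi$. In each fiber of $F$, it is a vector field with a sink on $s_d$, a source on $\bar s_d$ and no other zero. So $e(\xi)$ is dual to $s_d+\bar s_d$.

The classes of two sections differ by a multiple of the fiber, on which $e(\xi)$ takes the value $2$. Hence the class of a section $s$ is determined by the Euler number of $s^*\xi=s^\perp$. The bundles $s_d^\perp$ and $s_g^\perp$ have clutching functions $T$ and $TK=T^{-1}$, so their Euler numbers are opposite. Replacing $s$ with $\bar s$ also changes the sign of the Euler number. Thus $[s_g]=[\bar s_d]$ and $[\bar s_g]=[s_d]$.
\end{proof}

Choose a metric connection $\nabla^\xi$ on $\xi$, with Euler form $\alpha_0$. Its pull-back $\phi^*\nabla^\xi$ is adapted to $X$, so $\phi^*\alpha_0$ is null. Since $\phi$ pulls all 1-forms back to relative forms, the pull-back of every representative of $e(\xi)$ is null. Moreover, $e(\xi)^2=\pi^*p_1(V)=0$.

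\begin{lemma}\label{lem_hopf}
Let $\alpha$ and $\alpha'$ be closed 2-forms that represent $e(\xi)$, and let $\beta$ be a primitive of $\alpha\wedge\alpha'$. The number
$$
\Hopf(\phi)=\int_M\phi^*\beta-\ell_M(\phi^*\alpha,\phi^*\alpha')
$$
does not depend on $\alpha$, $\alpha'$ or $\beta$.
\end{lemma}

\begin{proof}
It does not depend on $\beta$, because $H^3(F)=0$ and $\phi$ is constant on $\partial M$. Replacing $\alpha$ with $\alpha+d\zeta$ and $\beta$ with $\beta+\zeta\wedge\alpha'$ adds $\int_M\phi^*(\zeta\wedge\alpha')$ to both terms of the difference. The roles of $\alpha$ and $\alpha'$ are symmetric.
\end{proof}

\subsection{Two evaluations of the Hopf invariant. Proof of Theorem~\ref{thm_conn}}

\begin{proposition}\label{prop_compare}
If $\nabla^0$ is a flat connection adapted to $X$, then
$$
p_1(\bar\tau,\nabla^0)=\Hopf(\phi)=\kappa(\bar\tau,X).
$$
\end{proposition}

\begin{proof}
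We first take $\alpha=\alpha'=\alpha_0$. On $\pi^*V\otimes\CC$, the segment from the trivial connection of $t_\CC$ to the connection induced by $\nabla^\xi$ defines a connection over $[0,1]\times F$. Integrating its Pontrjagin form along $[0,1]$ gives a 3-form $\beta$ on $F$ with $d\beta=\alpha_0\wedge\alpha_0$. By naturality, $\int_M\phi^*\beta=p_1(\bar\tau,\phi^*\nabla^\xi)$. Lemma~\ref{lem_quad} and \eqref{eq_add} then give
$$
\Hopf(\phi)=p_1(\bar\tau,\phi^*\nabla^\xi)-p_1(\nabla^0,\phi^*\nabla^\xi)=p_1(\bar\tau,\nabla^0).
$$

Next, let $\alpha$ be a sum of Thom forms of $\bar s_d$ and $\bar s_g$, and let $\alpha'$ be a sum of Thom forms of $s_d$ and $s_g$. Lemma~\ref{lem_dual} allows this choice. The four Thom forms are taken with supports thin enough for the support conditions below to hold. We compute the two terms of $\Hopf(\phi)$.

\smallskip
\textit{The linking term.} Choose a collar $U_0$ of $\partial M$ and neighborhoods $U_\pm$ of $L^\pm$ that are pairwise disjoint. The form $\phi^*\alpha$ is supported in $\mathring U_-$, where it is dual to $L_{X=-E^d}+L_{X=-E^g}=-L^-$. The form $\phi^*\alpha'$ is supported in $U_0\cup\mathring U_+$, and it is dual to $L^+$ in $U_+$. Since $\phi^*\alpha$ is null, $L^-$ bounds. Any chain $\Sigma$ bounded by $L^-$ can be pushed off $U_0$, and the primitive of $\phi^*\alpha$ dual to $-\Sigma$ then vanishes on $U_0$. By \eqref{eq_pd},
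$$
-\ell_M(\phi^*\alpha,\phi^*\alpha')=\langle\Sigma,L^+\rangle_M=lk_M(L^-,L^+).
$$

\textit{The winding term.} Use $t_d$ to write $F_{|Q}=Q\times\Sph^2$. The surfaces $s_d$ and $\bar s_g$ meet at finitely many points $(q,e_1)$, where $q\in\mathring Q$, with signs $\varepsilon_q$, and
$$
L_{E^d=-E^g}=\sum_q\varepsilon_q\,f^{-1}(q).
$$
Since the antipodal map reverses the orientation of $F$, the surfaces $\bar s_d$ and $s_g$ meet at the points $(q,-e_1)$, with signs $-\varepsilon_q$. By compatibility, $\phi(M)$ contains none of the points $(q,\pm e_1)$. Choose small disks $D_q\subset\mathring Q$ around the points $q$, and $D_\pm\subset\Sph^2$ around $\pm e_1$, so that the 4-balls $D_q\times D_\pm$ are pairwise disjoint and miss $\phi(M)$. The form $\alpha\wedge\alpha'$ is supported in the interiors of these balls, and its integral over $D_q\times D_\pm$ is $\pm\varepsilon_q$.

Let $\nu_q$ be a 2-form with integral one supported in $\mathring D_q$. Let $\vartheta$ be the angle around $e_1$, and let $\mu$ be a smooth 1-form on $\Sph^2$ that equals $d\vartheta/2\pi$ outside smaller disks around $\pm e_1$, so that $\int_{D_\pm}d\mu=\pm1$. Set $\beta_0=\sum_q\varepsilon_q\,\nu_q\wedge\mu$. Then $d\beta_0$ is also supported in the interiors of the balls, and it has the same integral as $\alpha\wedge\alpha'$ over each of them. Hence $\alpha\wedge\alpha'$ has a primitive $\beta$ that equals $\beta_0$ outside the balls. As $\phi^*\mu$ is the closed form $\phi^*d\vartheta/2\pi$ on $f^{-1}(D_q)$,
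\[
\int_M\phi^*\beta=\sum_q\varepsilon_q\int_Mf^*\nu_q\wedge\phi^*\mu
=\sum_q\varepsilon_q\int_{f^{-1}(q)}\frac{\phi^*d\vartheta}{2\pi}=w(c).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_conn}]
By Lemma~\ref{lem_inv}, the number of the statement is $p_1(\nabla_1^0,\nabla_2^0)$, and it only depends on $[X_1]$ and $[X_2]$. By \eqref{eq_add},
$$
p_1(\nabla_1^0,\nabla_2^0)=-p_1(\bar\tau_1,\nabla_1^0)+p_1(\bar\tau_1,\bar\tau_2)+p_1(\bar\tau_2,\nabla_2^0),
$$
which is the right-hand side of \eqref{eq_magot} by Proposition~\ref{prop_compare}. The last assertion is \eqref{eq_add} for the closed manifolds $\emptyset$, $M_1$ and $M_2$.
\end{proof}

\section{Pontrjagin numbers and Lagrangian-preserving surgeries}\label{sec_var}

\subsection{Two lemmas on connections}

\begin{lemma}\label{lem_local}
Let $(B/A)$ be an LP$_\Q$-surgery in $M$. Let $\nabla$ and $\nabla'$ be connections on $M$ and $M(B/A)$, as in Subsection~\ref{ssec_pont}, that agree near $A^c$. Then $p_1(\nabla,\nabla')$ only depends on $(A,\nabla_{|A})$, on $(B,\nabla'_{|B})$ and on the identification of their boundaries.
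\end{lemma}

\begin{proof}
Fix a cobordism $W_A$ from $A$ to $B$ with signature zero. By Lemma~\ref{lem_sign}, we may compute with $W_A\cup([0,1]\times A^c)$. Near $[0,1]\times A^c$, use the pull-back of $\nabla$, whose Pontrjagin form vanishes since it comes from a 3-manifold. What remains is an integral over $W_A$, whose boundary conditions are determined by $\nabla_{|A}$ and $\nabla'_{|B}$.
\end{proof}

\begin{lemma}\label{lem_extend}
Let $(B/A,X_B)$ be an LP$_\Q$-surgery in $(M,X)$, with $X_B=X$ on the collar $C$, and let $\nabla$ be a flat connection adapted to $X$. There is a connection $\nabla'$ adapted to $X(B/A)$ that agrees with $\nabla$ near $A^c$ and whose Euler form $\omega$ is supported in $\mathring C$. The bundle $X^\perp_{|\partial A}$ has unit sections and, for any such section $s$, the form $\omega$ is dual in $A$ to
$$
i^A_*\circ(i^B_*)^{-1}\big(Pe(X_B^\perp,s)\big)-Pe(X^\perp_{|A},s).
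$$
\end{lemma}

\begin{proof}
Start with any connection adapted to $X(B/A)$ that agrees with $\nabla$ near $A^c$. Since $H^2(B)=0$, its Euler form reads $d\eta$ on $B$. To get $\nabla'$, subtract $\chi\eta$, where the function $\chi$ vanishes near $A^c$ and equals $1$ near $\overline{B\setminus C}$.

The flat bundle $X^\perp_{|\partial A}$ has Euler number zero, so it has a unit section $s$. Choose a 1-form $\theta$ on $C$, zero near the inner boundary of $C$, such that $s$ is parallel along $\partial A$ for $\nabla+\theta$. Then $\nabla+\theta$ on $A$ and $\nabla'+\theta$ on $B$ are adapted to $(X_{|A},s)$ and $(X_B,s)$, with Euler forms $d\theta$ and $d\theta+\omega$. The closed relative forms $d\theta$ and $\omega$ of $C$ are dual to classes $u$ and $v$ of $H_1(C)=H_1(\partial A)$. Thus $Pe(X^\perp_{|A},s)=i^A_*(u)$ and $Pe(X_B^\perp,s)=i^B_*(u+v)$, and the class of the statement is $i^A_*(v)$.
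\end{proof}

\subsection{The variation formula}

\begin{proof}[Proof of Theorem~\ref{thm_main} and Corollary~\ref{cor_ft}]
Consider $k\geqslant2$ disjoint LP$_\Q$-surgeries in $(M,X)$ such that all the $X^I$ are torsion. Choose a flat connection $\nabla$ adapted to $X$. For each $i$, Lemma~\ref{lem_extend} provides a connection over $B_i$ whose Euler form $\omega_i$ is supported in the common collar of $A_i$ and $B_i$. Let $\nabla^I$ be the connection adapted to $X^I$ that equals this one on $B_i$ for $i\in I$, and $\nabla$ elsewhere. Its Euler form is $\omega_I=\sum_{i\in I}\omega_i$.

The form $\omega_i$ is dual in $A_i$ to the class $L_i$ of \eqref{eq_L}, which is therefore independent of $\sigma_i$. Since $X^{\{i\}}$ is torsion, $\omega_i$ is null in $M_{\{i\}}$. By Lemma~\ref{lem_forms}, it is null in every $M_I$, and $\ell_{M_I}(\omega_i,\omega_j)=\ell_M(\omega_i,\omega_j)$. In particular, $L_i$ vanishes in $H_1(M;\Q)$, and $\ell_M(\omega_i,\omega_j)=lk_M(L_i,L_j)$ when $i\neq j$.

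Let $J\subset\{2,\dots,k\}$. By Lemma~\ref{lem_local}, the number $a=p_1(\nabla^J,\nabla^{J\cup\{1\}})$ does not depend on $J$. Theorem~\ref{thm_conn} now gives
$$
\begin{aligned}
p_1([X^J],[X^{J\cup\{1\}}])&=a+\ell_M(\omega_J)-\ell_M(\omega_J+\omega_1)\\
&=a-\ell_M(\omega_1)-2\sum_{j\in J}lk_M(L_1,L_j).
\end{aligned}
$$
Subtracting the case $J=\emptyset$ from the case $J=\{2\}$ yields the formula of Theorem~\ref{thm_main}. Its form for closed manifolds follows from the last assertion of Theorem~\ref{thm_conn}. Finally, the right-hand side above is an affine function of the indicator function of $J$, so its alternating sum vanishes when $k\geqslant3$. This proves Corollary~\ref{cor_ft}.
\end{proof}

\end{document}
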